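# The Existence and Number of Strongly Stable Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies strong stability when each of $n$ individuals draws an independent utility for every network. Although a strongly stable network has to resist every coalition, we show that one exists with probability tending to one. The expected number of strongly stable networks is $n^{n/2}e^{O(n)}$, and the ratio of the actual to the expected number converges to one almost surely.

Strongly stable networks can also be reached. With probability tending to one, every network is connected to a strongly stable one by at most $O(\log^3 n)$ profitable coalitional deviations. Coalitional dynamics therefore have no closed cycles, whereas pairwise dynamics do. Finally, for every bound on the size of coalitions, we find the exponential growth rate and the typical link density of the stable networks.

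## 1 Introduction

A network is strongly stable, in the sense of Dutta and Mutuswami (1997) and Jackson and van den Nouweland (2005), if no coalition can make all its members better off by rearranging the links it controls. This is a demanding requirement, and known existence results rest on special structure, such as top convex value functions or purpose-built allocation rules. Herings, Predtetchinski, and Seel (2026) assess the weaker notion of pairwise stability (Jackson and Wolinsky, 1996) by drawing utilities at random. They show that pairwise stable networks are abundant. They leave open the probability that a strongly stable network exists and the expected number of such networks.

We take up both questions in their model and obtain three groups of results.

The first group concerns existence and counting. Let $t_n$ be the number of strongly stable networks. We prove that there are constants $a,C>0$ such that, for large $n$,
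$$
(a\sqrt n)^n\le \mathbb E(t_n)\le(0.81\sqrt n)^n,\qquad \mathbb P(t_n=0)\le (C/\sqrt n)^n,
$$
and that $t_n/\mathbb E(t_n)\to1$ almost surely. Thus strongly stable networks typically exist, and their number grows faster than exponentially. Moreover, one of them is nearly efficient: its total shortfall from maximal utility is within a constant factor of the smallest shortfall of any network.

The argument starts from a link to cooperative game theory. After a logarithmic change of scale, a network has a chance of being strongly stable only if its utility vector approximately satisfies the core inequalities of a transferable utility game. The worth of a coalition in this game is the number of links it controls. The core is empty for almost all networks. However, if the link density is lowered from $1/2$ by an amount of order $1/\sqrt n$, an exponentially small fraction of networks has a core of width $\sqrt n$ in every dimension. This produces the factor $n^{n/2}$.

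The second group concerns dynamics. Jackson and Watts (2002) observe that myopic deviations may be trapped forever in a closed cycle, even when stable networks exist. We show that, with probability tending to one, this does not happen under coalitional deviations. From every network, a short improving path leads to a strongly stable network. Under pairwise deviations, closed cycles exist with probability tending to one.

The third group concerns coalitions of at most $k$ individuals. With $\alpha=(k-1)/(n-1)$, the number of stable networks is
$$
\big(2^{-\alpha}+2^{\alpha-2}+o(1)\big)^{n(n-1)/2},
$$
and their typical link density is $1/(1+4^{1-\alpha})$. The base equals one exactly when $\alpha=1$. Strong stability is therefore a critical case, in which existence is decided by lower-order terms.

Random utilities have a long history in strategic games; see Dresher (1970) and Rinott and Scarsini (2000) for pure Nash equilibria and Cohen (1998) for their efficiency. Amiet, Collevecchio, Scarsini, and Zhong (2021) and Johnston, Savery, Scott, and Tarbush (2023) study whether best responses lead to an equilibrium in such games. Pittel (1989) counts stable matchings, and Bullinger and Kraiczy (2024) study stability in random hedonic games. Coalitional dynamics on networks with deterministic utilities appear in Avrachenkov and Singh (2015).

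Conditioning on the utilities at a candidate outcome and then integrating is a device of Knuth (1976), which Herings, Predtetchinski, and Seel (2026) apply to networks. Logarithmic coordinates and simplex volumes are familiar from the study of Pareto maxima of random vectors; see Barndorff-Nielsen and Sobel (1966) and Bai, Chao, Hwang, and Liang (1998). The variance, however, needs a new argument. Pairwise stability is a local property, so distant networks are pairwise stable independently. The grand coalition can move between any two networks, and no such independence is available here.

Section 2 presents the model and Section 3 the probability that a given network is strongly stable. Sections 4 and 5 treat the expectation and the variance of $t_n$. Section 6 studies improving paths, Section 7 coalitions of bounded size, and Section 8 concludes.

## 2 The Network Model with Random Utilities

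The population is $I=\{1,\dots,n\}$. There are $\ell=n(n-1)/2$ possible links, a network $g$ is a set of links, and $G_n$ is the set of all $2^\ell$ networks. The utilities $u_i(g)$, $i\in I$, $g\in G_n$, are independent and uniform on $[0,1]$. Every atomless distribution induces the same distribution of preferences. A coalition is a non-empty subset of $I$.

**Definition 2.1 (Strong Stability).** A network $h$ is *obtainable* from $g$ via the coalition $S$ if (i) every link in $h\setminus g$ has both endpoints in $S$ and (ii) every link in $g\setminus h$ has an endpoint in $S$. It *blocks* $g$ via $S$ if, in addition, $u_i(h)>u_i(g)$ for all $i\in S$. A network is *strongly stable* if no network blocks it.

Jackson and van den Nouweland (2005) allow some members of $S$ to be indifferent. Ties have probability zero, so this makes no difference.

We write $\log$ for the logarithm to base 2, and $x_S=\sum_{i\in S}x_i$ for a vector $x$. The *score* and the *centered score* of $i$ at $g$ are
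$$
y_i(g)=-\log(1-u_i(g)),\qquad z_i(g)=y_i(g)-\tfrac{n-1}{2}.
$$
Throughout, vectors $y$ and $z$ are related in this way. Scores represent the same preferences as utilities, and $\mathbb P(y_i(g)>x)=2^{-x}$ for $x\ge0$. Since $\mathbb E\,2^{(1-1/n)y_i(g)}=n$, Markov's inequality gives
$$
\mathbb P(y_I(g)\ge x)\le n^n\,2^{-(1-1/n)x}. \tag{2.1}
$$

All estimates are for sufficiently large $n$, and all constants are absolute. A property holds *with overwhelming probability* if its failure probability is $O(n^{-c})$ for every $c$. By the Borel–Cantelli lemma, it then almost surely holds for all large $n$, however the models of different sizes are coupled.

Let $\mathcal G(n,p)$ be the random network that contains each link independently with probability $p$, and let $\mathbb E_{\mathcal G}$ denote expectation under $\mathcal G(n,1/2)$. We use three standard inequalities, all found in Boucheron, Lugosi, and Massart (2013).

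- *Hoeffding.* A sum of $m$ independent $\{0,1\}$-valued variables exceeds its mean by $x\ge 0$ or more with probability at most $e^{-2x^2/m}$. The same bound holds for the lower tail.
- *Harris.* In $\mathcal G(n,p)$, the probability of an intersection of events that are preserved by link deletion is at least the product of their probabilities.
- *Efron–Stein.* If $X$ is a bounded function of independent random vectors $Y_1,\dots,Y_m$, and $X_j$ is a bounded function of all of them except $Y_j$, then $\sigma^2(X)\le\sum_j\mathbb E(X-X_j)^2$.

## 3 The Probability that a Network Is Strongly Stable

In this section, we reduce strong stability to a system of linear inequalities in the scores.

A *subcube* of dimension $m$ is a set of $2^m$ networks obtained by leaving $m$ links free and fixing the status of all others. Let $e_g(S)$ be the number of links of $g$ between $S$ and $I\setminus S$. The networks obtainable from $g$ via $S$ form a subcube $O_g(S)$ of dimension
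$$
m_g(S)=\tbinom{|S|}{2}+e_g(S).
$$
Define the *cut deficit* $b_g(S)=\tfrac12|S|(n-|S|)-e_g(S)$, so that $b_g(S)=b_g(I\setminus S)$ and $b_g(I)=0$. Put
$$
\lambda_S(g,y)=2^{m_g(S)-y_S}=2^{-b_g(S)-z_S},\qquad \lambda(g,y)=\max_{S\neq\emptyset}\lambda_S(g,y). \tag{3.1}
$$
We abbreviate $\lambda_S(g,y(g))$ and $\lambda(g,y(g))$ to $\lambda_S(g)$ and $\lambda(g)$. Given $y(g)$, the expected number of networks that block $g$ via $S$ is at most $\lambda_S(g)$. The condition $\lambda(g,y)\le1$ says that $y_S\ge m_g(S)$ for all $S$. These are the core inequalities of the game $m_g$.

Let $T_g$ be the event that $g$ is strongly stable. For $h\ne g$, let $q_{gh}(y)$ be the probability that $h$ blocks $g$, given $y(g)=y$.

**Lemma 3.1.** *Let $g\in G_n$ and condition on $y(g)=y$.*

1. *The probability of $T_g$ is $\prod_{h\ne g}(1-q_{gh}(y))$.*
2. *If $g\in F\subseteq G_n$, the probability that no network outside $F$ blocks $g$ is at most $e^{|F|-\lambda(g,y)}$.*
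3. *If $y_i\ge\log(2n)$ for all $i$, the probability of $T_g$ is at least $4^{-\sum_S\lambda_S(g,y)}$.*

*Proof.* Given $y(g)$, whether $h$ blocks $g$ depends only on $y(h)$. These events are therefore independent, which proves part 1.

For part 2, let $S$ attain the maximum in (3.1). At least $2^{m_g(S)}-|F|$ networks lie in $O_g(S)\setminus F$, and each blocks $g$ via $S$ with probability $2^{-y_S}\le1$. Now use $1-x\le e^{-x}$.

For part 3, note that $q_{gh}(y)\le\sum_i2^{-y_i}\le1/2$ and $\sum_hq_{gh}(y)\le\sum_S\lambda_S(g,y)$. Now use $1-x\ge4^{-x}$ on $[0,1/2]$. ∎

The density of $y(g)$ on $\mathbb R^n_+$ is
$$
(\ln2)^n2^{-y_I}=(\ln 2)^n\,2^{-\ell}\,\lambda_I(g,y),\qquad\text{where }\lambda_I(g,y)=2^{-z_I}. \tag{3.2}
$$
Hence, for every non-negative measurable $f$,
$$
\sum_{g\in G_n}\mathbb E f(g,y(g))=(\ln2)^n\,\mathbb E_{\mathcal G}\int_{\mathbb R_+^n}f(g,y)\,2^{-z_I}\,dy. \tag{3.3}
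$$
The choice $f(g,y)=\prod_{h\ne g}(1-q_{gh}(y))$ gives an exact formula for the expected number of strongly stable networks.

## 4 The Expected Number of Strongly Stable Networks

For $A\in[1,\infty]$, let $t_n(A)$ be the number of strongly stable networks $g$ with $|z_i(g)|\le A$ for all $i$. The total number is $t_n=t_n(\infty)$.

### 4.1 A Lower Bound

We first find many networks all of whose cuts are sparse. Let $R_n$ be the set of networks $g$ with
$$
b_g(S)\ge2\sqrt n\,\min\{|S|,n-|S|\}\qquad\text{for all }S.
$$

**Lemma 4.1.** *There is $a\in(0,1)$ such that $|R_n|\ge a^n2^\ell$.*

*Proof.* Draw $g$ from $\mathcal G(n,p)$ with $p=1/2-10/\sqrt n$, and consider two properties.

(i) Every individual has at most $p(n-1)+\sqrt n$ links.

(ii) Every coalition of size $s$ contains at least $p\binom s2-s\sqrt n$ links.

By the inequalities of Hoeffding and Harris, (i) has probability at least $(1-e^{-2})^n$. By Hoeffding's inequality, (ii) fails with probability at most $2^ne^{-4n}$. So both hold with probability at least $e^{-n}$.

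Suppose they hold, and let $s=|S|\le n/2$. Subtracting twice the number of links inside $S$ from the sum of the degrees in $S$ gives $e_g(S)\le ps(n-s)+3s\sqrt n$. Hence
$$
b_g(S)\ge\tfrac{10}{\sqrt n}\,s(n-s)-3s\sqrt n\ge2s\sqrt n,
$$
and $g\in R_n$. Property (ii) for $S=I$ gives $|g|\ge\ell/2-6n^{3/2}$. Since $1\le(1-p)/p\le e^{50/\sqrt n}$, the probability of drawing this particular $g$ is
$$
\big(p(1-p)\big)^{\ell/2}\Big(\frac{1-p}{p}\Big)^{\ell/2-|g|}\le2^{-\ell}e^{300n}.
$$
There are thus at least $e^{-301n}2^\ell$ such networks. ∎

**Theorem 4.2.** *For $1\le A\le\sqrt n$, we have $\mathbb E(t_n(A))\ge(aA)^n$. In particular, $\mathbb E(t_n)\ge(a\sqrt n)^n$.*

*Proof.* Let $Z=\{z\in[-A,A]^n:0\le z_I\le1\}$. A sum of $n$ independent uniform variables on $[-A,A]$ has a symmetric unimodal density on $[-nA,nA]$. It therefore lies in $[0,1]$ with probability at least $1/(2nA)$, and $Z$ has volume at least $(2A)^n/(2n^{3/2})$.

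Let $g\in R_n$ and $z\in Z$. We have both $z_S\ge-|S|\sqrt n$ and $z_S=z_I-z_{I\setminus S}\ge-(n-|S|)\sqrt n$. It follows that $b_g(S)+z_S\ge\sqrt n\min\{|S|,n-|S|\}$, so
$$
\sum_S\lambda_S(g,y)\le1+2\sum_{s\ge1}\tbinom ns2^{-s\sqrt n}\le2.
$$
By Lemma 3.1.3, $g$ is strongly stable with conditional probability at least $1/16$. Equation (3.3) and Lemma 4.1 now give
$$
\mathbb E(t_n(A))\ge(\ln2)^n\,a^n\cdot\frac1{16}\cdot\frac12\cdot\frac{(2A)^n}{2n^{3/2}}\ge(aA)^n,
$$
because $2\ln2>1$. ∎

### 4.2 An Upper Bound

We bound a slightly larger quantity, which will also control the variance. Define
$$
W_n(A)=\sum_{g\in G_n}\mathbb E\Big(e^{-\lambda(g)/4}\,1_{\{\max_i|z_i(g)|\le A\}}\Big).
$$
By Lemma 3.1.2, $\mathbb E(t_n(A))\le eW_n(A)$.

**Theorem 4.3.** *We have $\mathbb E(t_n)\le eW_n(\infty)\le(0.81\sqrt n)^n$. For finite $A$, we have $W_n(A)\le(2A)^n$.*

*Proof.* The second claim follows from (3.3) and $2^{-z_I}e^{-\lambda/4}\le\lambda e^{-\lambda/4}\le4/e$.

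For the first claim, fix an integer $\tau\ge0$ and suppose $\lambda(g,y)\le2^\tau$. The grand coalition yields $x:=z_I\ge-\tau$. The singletons yield $w_i:=z_i+b_g(\{i\})+\tau\ge0$. Moreover, $w_I=x+M+n\tau$, where $M=\ell-2|g|$.

We change variables from $y$ to $(w_1,\dots,w_{n-1},x)$, with Jacobian one. For given $x$, the first $n-1$ variables lie in a simplex of volume
$$
\frac{\max\{x+M+n\tau,0\}^{n-1}}{(n-1)!}\le\gamma^{1-n}e^{\gamma(x+M+n\tau)},
$$
for any $\gamma>0$. Take $\gamma=\sqrt{2/n}$. Then $\mathbb E_{\mathcal G}\,e^{\gamma M}=(\cosh\gamma)^\ell\le e^{n/2}$ and $\int_{-\tau}^\infty2^{-x}e^{\gamma x}dx\le2^{\tau+1}$. By (3.3),
$$
\sum_g\mathbb P(\lambda(g)\le2^\tau)\le2^{\tau+1}e^{\tau\sqrt{2n}}\big(\ln2\cdot\sqrt{en/2}\big)^n.
$$
Next,
$$
e^{-\lambda/4}\le1_{\{\lambda\le1\}}+\sum_{\tau\ge1}e^{-2^{\tau-3}}1_{\{\lambda\le2^\tau\}}.
$$
Splitting the sum at $\tau=\log n$ shows that $\sum_{\tau\ge1}2^{\tau+1}e^{\tau\sqrt{2n}-2^{\tau-3}}=e^{O(\sqrt n\log n)}$. The claim follows because $\ln2\cdot\sqrt{e/2}<0.809$. ∎

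Together, Theorems 4.2 and 4.3 show that $\mathbb E(t_n)=n^{n/2}e^{O(n)}$.

## 5 The Variance of the Number of Strongly Stable Networks

A large expectation does not imply existence, since one attractive network could block many candidates at once. In this section, we show that the variance exceeds the expectation by at most an exponential factor.

### 5.1 Common Blocking Networks

Fix a coalition $S$. We need two measures of similarity, one for networks and one for scores. If $g$ and $g'$ differ on some pair inside $I\setminus S$, let $\kappa_S(g,g')=0$. Otherwise, let $\kappa_S(g,g')=2^{-\delta/2}$, where $\delta$ is the number of pairs between $S$ and $I\setminus S$ on which they differ. Also define
$$
D_S(y,y')=2^{-\frac12\sum_{i\in S}|y_i-y_i'|},\qquad\psi(x)=\sqrt x\,e^{-x/2}.
$$

**Lemma 5.1.** *Let $S$ be a coalition, $g\in G_n$, and $y\in\mathbb R^n_+$.*

1. *Let $g'\ne g$. Given $y(g)=y$ and $y(g')=y'$, the expected number of networks that block both $g$ and $g'$ via $S$ is at most*
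$$\sqrt{\lambda(g,y)\lambda(g',y')}\;\kappa_S(g,g')\,D_S(y,y').$$
2. *We have*
$$\sum_{g'\in G_n}\kappa_S(g,g')\,\mathbb E\big(\psi(\lambda(g'))\,D_S(y,y(g'))\big)\le4^{n+1}.$$

*Proof.* Write $s=|S|$ and $j=n-s$.

The set $O_g(S)\cap O_{g'}(S)$ is empty if $\kappa_S(g,g')=0$. Otherwise, its cardinality is
$$
2^{\binom s2+e_{g\cap g'}(S)}=2^{(m_g(S)+m_{g'}(S))/2}\,\kappa_S(g,g').
$$
Each of its elements other than $g$ and $g'$ blocks both networks via $S$ with probability
$$
2^{-\sum_{i\in S}\max\{y_i,y_i'\}}=2^{-(y_S+y'_S)/2}D_S(y,y').
$$
Multiplying the two expressions proves part 1.

For part 2, write $\lambda'=\lambda(g',y')$ and $\lambda'_I=2^{\ell-y'_I}\le\lambda'$. Since $\max\{1,x\}\psi(x)\le2$ for all $x\ge0$,
$$
\lambda'_I\,\psi(\lambda')\le2(\lambda'_I)^{1/\ell}\le4\prod_{i\notin S}2^{-y'_i/\ell}.
$$
By (3.2), the expectation in part 2 is therefore at most
$$
4\cdot2^{-\ell}\Big(\ln2\int_{\mathbb R}2^{-|x|/2}dx\Big)^{s}\Big(\ln2\int_0^\infty2^{-x/\ell}dx\Big)^{j}=4\cdot2^{-\ell}\,4^s\,\ell^{\,j}.
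$$
With $\rho=(1+2^{-1/2})/2\in(1/2,1)$, we also have
$$
\sum_{g'}\kappa_S(g,g')=2^{\binom s2}(2\rho)^{sj}=2^\ell\,2^{-\binom j2}\rho^{sj}\le2^\ell\rho^{\,j(n-1)/2}.
$$
The product of the two bounds is at most $4^{n+1}(\ell\rho^{(n-1)/2})^j\le4^{n+1}$. ∎

### 5.2 A Bound on the Variance

**Theorem 5.2.** *For every $A\in[1,\infty]$, we have $\sigma^2(t_n(A))\le17^nW_n(A)$. In particular, $\sigma^2(t_n)\le(14\sqrt n)^n$, and $\sigma^2(t_n(A))\le(34A)^n$ for finite $A$.*

*Proof.* Call $g$ admissible if $\max_i|z_i(g)|\le A$. For $h\in G_n$, let $X_h$ be the number of admissible networks $g\ne h$ that are not blocked by any network other than $h$. This variable does not depend on $y(h)$. Let $N_h$ be the number of admissible networks that are blocked by $h$ and by no other network. Then
$$
t_n(A)-X_h=1_{\{h\text{ is admissible and strongly stable}\}}-N_h.
$$
The Efron–Stein inequality gives $\sigma^2(t_n(A))\le\mathbb E(t_n(A))+\sum_h\mathbb E(N_h^2)$.

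Let $N_{h,S}$ count those networks in $N_h$ that $h$ blocks via $S$. As $N_h\le\sum_SN_{h,S}$, the Cauchy–Schwarz inequality yields
$$
\sigma^2(t_n(A))\le eW_n(A)+2^n\sum_S\sum_h\mathbb E(N_{h,S}^2). \tag{5.1}
$$
Fix $S$, and expand $\sum_hN_{h,S}^2$ as a sum over ordered pairs $(g,g')$.

Suppose $g=g'$, and condition on $y(g)$. Whether $h$ blocks $g$ is independent of whether some other network does. By Lemma 3.1.2 with $F=\{g,h\}$, the pair contributes at most $\lambda(g)e^{2-\lambda(g)}$.

Suppose $g\ne g'$, and condition on $y(g)$ and $y(g')$. The event that no network outside $F=\{g,g',h\}$ blocks $g$ or $g'$ is independent of $y(h)$. By Lemma 3.1.2, its probability is at most
$$
e^{3-\max\{\lambda(g),\lambda(g')\}}\le e^{3-(\lambda(g)+\lambda(g'))/2}.
$$
By Lemma 5.1.1, the pair contributes at most
$$
e^3\,\psi(\lambda(g))\,\psi(\lambda(g'))\,\kappa_S(g,g')\,D_S(y(g),y(g')).
$$

In both cases, the contribution is zero unless $g$ is admissible. We integrate over $y(g')$ and sum over $g'$ by Lemma 5.1.2. Since $xe^{-x}$ and $\psi(x)$ are both $O(e^{-x/4})$, we obtain
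$$
\sum_h\mathbb E(N_{h,S}^2)=O(4^n)\,W_n(A).
$$
There are fewer than $2^n$ coalitions, so the right-hand side of (5.1) is $O(16^n)W_n(A)$. The remaining claims follow from Theorem 4.3. ∎

### 5.3 Implications for Existence and Efficiency

We can now state our main result.

**Theorem 5.3.** *There is a constant $C$ such that a strongly stable network exists with probability at least $1-(C/\sqrt n)^n$. With overwhelming probability,*
$$
\Big|\frac{t_n}{\mathbb E(t_n)}-1\Big|\le n^{-n/5}.
$$
*Consequently, $t_n/\mathbb E(t_n)\to1$ and $t_n=n^{n/2}e^{O(n)}$ almost surely.*

*Proof.* By Theorems 4.2 and 5.2, $\sigma^2(t_n)/(\mathbb E(t_n))^2\le(C/\sqrt n)^n$ with $C=14/a^2$. Apply Chebyshev's inequality, and use Theorems 4.2 and 4.3 for the last statement. ∎

The *shortfall* of a network $g$ is $\sum_i(1-u_i(g))$. The efficient network, which maximizes total utility, has the smallest shortfall.

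**Corollary 5.4.** *There is a constant $A$ such that, with overwhelming probability, some strongly stable network $g^*$ satisfies $|y_i(g^*)-(n-1)/2|\le A$ for all $i$, and its shortfall is at most $6\cdot2^A$ times that of the efficient network.*

*Proof.* Take $A=68/a^2$. By Theorems 4.2 and 5.2, $\mathbb P(t_n(A)=0)\le(34/(a^2A))^n=2^{-n}$. A network counted by $t_n(A)$ has shortfall at most $2^An2^{-(n-1)/2}$.

A given network has shortfall at most $x$ with probability at most $x^n/n!\le(ex/n)^n$. So the probability that some network has shortfall at most $n2^{-(n-1)/2}/6$ is at most $(e/6)^n$. ∎

## 6 Improving Paths and Closed Cycles

An *improving path* with $r$ steps is a sequence $g_0,\dots,g_r$ in which each network blocks its predecessor. A *closed cycle* is a set of at least two networks such that improving paths lead from each of them to each other, and no improving path leaves the set.

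Call $g$ *tight* if $\lambda(g)\le2^{3n}$, and *loose* otherwise. We show that a loose network is at most four steps away from strong stability, and that improving paths cannot stay among tight networks for long.

### 6.1 The Structure of Tight Networks

**Lemma 6.1.** *The following hold with overwhelming probability.*

1. *Every strongly stable network is tight, and every network satisfies $z_I(g)\le3n\log n$.*
2. *Every tight network satisfies $|b_g(S)|\le2n\sqrt{|S|\log n}$ for all $S$.*
3. *If $g\ne h$ are tight and $h\in O_g(S)$, then $n-|S|\le25\log n$.*

*Proof.* By Lemma 3.1.2, the expected number of loose strongly stable networks is at most $2^\ell e^{1-2^{3n}}$. By (2.1), the expected number of networks with $z_I(g)>3n\log n$ is at most $2^nn^{3-2n}$. This proves part 1.

Tightness of $g$ implies $z_I(g)\ge-3n$. These events are independent across networks, and (2.1) gives
$$
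\mathbb P(z_I(g)\ge-3n)\le2^{-\ell}n^{2n}. \tag{6.1}
$$
By Hoeffding's inequality, the fraction of all networks that violate the inequality in part 2 is at most $2^{n+1}n^{-8n}$. The expected number of tight violators is thus at most $2^{n+1}n^{-6n}$.

For part 3, let $j=n-|S|>25\log n$. The fraction of ordered pairs $(g,h)$ with $h\in O_g(S)$ is
$$
(1/2)^{\binom j2}(3/4)^{j(n-j)}\le(3/4)^{j(n-1)/2}\le n^{-5n}.
$$
By (6.1), the expected number of violating triples $(g,h,S)$ is at most $2^nn^{4n}n^{-5n}$. ∎

The lemma also describes all strongly stable networks. They have about half of the possible links, and they give almost everyone a score close to $n/2$.

**Corollary 6.2.** *With overwhelming probability, every strongly stable network $g$ satisfies*
$$
\big||g|-\ell/2\big|\le4n^{3/2}\sqrt{\log n},\qquad\sum_i|z_i(g)|\le5n^{3/2}\sqrt{\log n}.
$$

*Proof.* The average of $b_g(S)$ over all subsets $S$ is $(\ell/2-|g|)/2$, so the first bound follows from Lemma 6.1. For the second, let $S=\{i:z_i(g)<0\}$. Then $\sum_i|z_i(g)|=z_I(g)-2z_S(g)\le3n\log n+2b_g(S)+6n$. ∎

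### 6.2 Convergence to Strong Stability

**Lemma 6.3.** *With overwhelming probability, an improving path of at most four steps leads from every loose network to the network $g^*$ of Corollary 5.4.*

*Proof.* Let $Q$ be a subcube of dimension $m$, and let $v$ be a vector of non-negative integers with $v_I\le m-3\log n$. Each $h\in Q$ satisfies
$$
v_i<y_i(h)\le v_i+\log n\qquad\text{for all }i
$$
with probability $2^{-v_I}(1-1/n)^n\ge2^{-v_I}/4$. The probability that no $h\in Q$ does so is at most $e^{-n^3/4}$. There are at most $3^\ell(\ell+1)^n$ pairs $(Q,v)$. With overwhelming probability, such an $h$ therefore exists for all of them.

Taking $v_i=\lceil y_i(g)\rceil$ for $i\in S$ and $v_i=0$ otherwise, we obtain the following property for all $g$ and $S$.

> $(*)$ If a subcube $Q\subseteq O_g(S)$ has dimension at least $y_S(g)+|S|+3\log n$, then some $h\in Q$ blocks $g$ via $S$, with $y_i(h)\le y_i(g)+2\log n$ for $i\in S$ and $y_i(h)\le\log n$ for $i\notin S$.

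Call a network *poor* if the set $P$ of individuals with score at most $\log n$ has at least $n/10$ members. Then $\binom{|P|}2\ge|P|\log n+|P|+3\log n$. By $(*)$, the coalition $P$ has an improving move to a network where all scores are at most $3\log n$. From there, the grand coalition has an improving move to $g^*$. It thus suffices to reach a poor network in at most two steps.

Let $g$ be loose, so that $m_g(S)>y_S(g)+3n$ for some $S$. If $|S|\le0.9n$, then $(*)$ with $Q=O_g(S)$ gives a poor network in one step.

If $|S|>0.9n$, then $y_S(g)\le\ell$ implies that some $i\in S$ has $y_i(g)\le0.6n$. Let $Q$ consist of the networks in $O_g(S)$ in which $i$ is linked to all other members of $S$. Its dimension exceeds $y_S(g)+2n$. By $(*)$, there is an improving move to a network $h$ in which $i$ has at least $0.9n-1$ links and $y_i(h)\le0.6n+2\log n$. Applying $(*)$ to $h$, the coalition $\{i\}$, and $Q=O_h(\{i\})$ gives a poor network. ∎

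**Lemma 6.4.** *Let $r=\lceil(\log n)^3\rceil$. With overwhelming probability, every improving path with $r$ steps contains a loose network.*

*Proof.* Assume the conclusions of Lemma 6.1, and let $g_0,\dots,g_r$ be an improving path of tight networks. Let $V$ be the set of individuals who belong to all $r$ deviating coalitions, and let $U=I\setminus V$. By Lemma 6.1.3, $|U|\le25r\log n$. In particular, $|V|\ge n/2$.

The scores of the members of $V$ increase at every step, so the networks on the path are distinct. Tightness and Lemma 6.1.1 give
$$
z_V(g_0)\ge-b_{g_0}(U)-3n,\qquad z_V(g_r)=z_I(g_r)-z_U(g_r)\le3n\log n+b_{g_r}(U)+3n.
$$
By Lemma 6.1.2, $y_V(g_r)-y_V(g_0)\le B$, where $B=21n\sqrt r\log n$. The path therefore has three properties.

(i) Each of its networks has $z_I\ge-3n$, and all scores on it are at most $n^2$.

(ii) The score of each member of $V$ increases at each step.

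(iii) These $r|V|$ increments sum to at most $B$.

Now fix a set $V$ with $|I\setminus V|\le25r\log n$ and a sequence of distinct networks. We bound the probability of (i)–(iii). The network $g_0$ satisfies (i) with probability at most $2^{-\ell}n^{2n}$, by (6.1). Given $y(g_0)$, the joint density of $y(g_1),\dots,y(g_r)$ on the region defined by (i)–(iii) is at most $2^{(3n-\ell)r}$, by (3.2). The volume of this region is at most
$$
\frac{B^{r|V|}}{(r|V|)!}\,n^{2r|U|}\le\Big(\frac{42e}{\sqrt{\log n}}\Big)^{r|V|}2^{rn}\le2^{-4rn}.
$$
There are at most $2^n$ sets $V$ and $2^{\ell(r+1)}$ sequences. So the probability that some choice satisfies (i)–(iii) is at most $2^nn^{2n}2^{-rn}$. ∎

**Theorem 6.5.** *With overwhelming probability, an improving path of at most $\lceil(\log n)^3\rceil+4$ steps leads from every network to a strongly stable network. In particular, there is no closed cycle.*

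*Proof.* Start anywhere and make arbitrary improving moves. By Lemma 6.4, a strongly stable or a loose network is reached within $r$ steps. In the second case, continue as in Lemma 6.3. A closed cycle cannot be left and contains no strongly stable network, so none exists. ∎

On this event, any Markov chain that follows improving moves and gives each of them positive probability ends at a strongly stable network with probability one. Also, the myopic stable set of Demuynck, Herings, Saulle, and Seel (2019), taken with respect to coalitional deviations, equals the set of strongly stable networks.

### 6.3 A Contrast with Pairwise Deviations

A *pairwise move* adds one link to the benefit of both endpoints or deletes one link to the benefit of at least one endpoint.

**Theorem 6.6.** *With overwhelming probability, there is a closed cycle with respect to pairwise moves.*

*Proof.* For a network $g$ that contains neither $12$ nor $34$, let $F_g=\{g,\ g+12,\ g+12+34,\ g+34\}$. Let $E_g$ be the event that the following hold.

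(i) All $4n$ scores on $F_g$ exceed $\log(2\ell)$.

(ii) Individuals 1 and 2 prefer $g+12$ to $g$, and $g+34$ to $g+12+34$. Individuals 3 and 4 prefer $g+12+34$ to $g+12$, and $g$ to $g+34$.

(iii) No pairwise move leaves $F_g$.

On $E_g$, the set $F_g$ is a closed cycle. Fewer than $4\ell$ outside networks differ from a member of $F_g$ in one link, and each does so for exactly one member. Given scores on $F_g$ that satisfy (i), each of them is the target of a pairwise move from $F_g$ independently and with probability at most $1/\ell$. Hence
$$
\mathbb P(E_g)\ge(2\ell)^{-4n}\,2^{-8}\,(1-1/\ell)^{4\ell}=2^{-O(n\log n)}.
$$
We can greedily select $2^{\ell-2}/\ell^2$ such networks $g$, any two of which differ in at least three links. The corresponding events depend on disjoint sets of utilities. With overwhelming probability, one of them occurs. ∎

## 7 Coalitions of Bounded Size

Call a network *$k$-stable* if it is not blocked via any coalition with at most $k$ members, and let $t_{n,k}$ be the number of such networks. Define
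$$
\alpha=\frac{k-1}{n-1},\qquad\theta=4^{\alpha-1},\qquad p=\frac\theta{1+\theta},\qquad\phi(\alpha)=\log\big(2^{-\alpha}(1+\theta)\big)=\log\big(2^{-\alpha}+2^{\alpha-2}\big).
$$

**Theorem 7.1.** *With overwhelming probability, simultaneously for all $k\in\{1,\dots,n\}$,*
$$
\log t_{n,k}=\ell\,\phi(\alpha)+O(n^{5/3}),
$$
*and all but a vanishing fraction of the $k$-stable networks satisfy $\big||g|/\ell-p\big|\le n^{-1/7}$.*

*Proof.* All estimates below are uniform in $k$, so it suffices to treat one value of $k$.

We begin with the upper bound. As in Lemma 3.1.2, a network with $\lambda_S(g)>n^3$ for some $S$ of size $k$ is $k$-stable with conditional probability at most $e^{1-n^3}$. With overwhelming probability, every $k$-stable network thus has $y_S(g)\ge m_g(S)-3\log n$ for all $S$ of size $k$. Averaging over these coalitions gives
$$
y_I(g)\ge\alpha\ell+2(1-\alpha)|g|-3n\log n.
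$$
By (2.1), this inequality holds with probability at most
$$
2^{-\alpha\ell+O(n\log n)}\theta^{|g|}=2^{\ell\phi(\alpha)+O(n\log n)}\,p^{|g|}(1-p)^{\ell-|g|}.
$$
Summing over $g$ and applying Markov's inequality gives $t_{n,k}\le2^{\ell\phi(\alpha)+O(n\log n)}$ with overwhelming probability. If we sum only over networks with $||g|/\ell-p|>n^{-1/7}$, Hoeffding's inequality contributes the further factor $2e^{-2\ell n^{-2/7}}$. Since $12/7>5/3$, the claim on densities will follow from the lower bound.

Put $\Delta=n^{2/3}$. We show that $t_{n,k}\ge2^{\ell\phi(\alpha)-4n\Delta}$ with overwhelming probability. If $\ell\phi(\alpha)\le4n\Delta$, this follows from $t_{n,k}\ge t_n$ and Theorem 5.3. Assume therefore that $\ell\phi(\alpha)>4n\Delta$.

Let $R$ be the set of networks with $|g|\ge p\ell-n^{3/2}$ and $e_g(S)\le p|S|(n-|S|)+|S|\Delta$ for all $S$. By Hoeffding's inequality, $R$ has probability $1-o(1)$ under $\mathcal G(n,p)$. Each of its elements has probability $(1+\theta)^{-\ell}\theta^{|g|}$, where $1/4\le\theta\le1$. Hence
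$$
|R|\ge\tfrac12(1+\theta)^\ell\,\theta^{-p\ell}\,4^{-n^{3/2}}.
$$
Call $g\in R$ a *candidate* if $y_i(g)\ge(k-1)/2+p(n-k)+2\Delta$ for all $i$. This has probability $2^{-\alpha\ell}\theta^{p\ell}2^{-2n\Delta}$. The number of candidates is thus binomial with mean $\mu\ge2^{\ell\phi(\alpha)-3n\Delta}\ge2^{n\Delta}$. By Chebyshev's inequality, it is at least $\mu/2$ with overwhelming probability.

As $p\le1/2$, the expression $(s-1)/2+p(n-s)$ is non-decreasing in $s$. A candidate therefore satisfies $\lambda_S(g)\le2^{-|S|\Delta}$ whenever $|S|\le k$. It fails to be $k$-stable with conditional probability at most $(1+2^{-\Delta})^n-1\le2n2^{-\Delta}$. By Markov's inequality, with overwhelming probability at most $\mu/4$ candidates fail. We conclude that $t_{n,k}\ge\mu/4\ge2^{\ell\phi(\alpha)-4n\Delta}$. ∎

As $k$ grows from $1$ to $n$, the growth rate $\phi$ falls from $\log(5/4)$ to $0$, while the typical density rises from $1/5$ to $1/2$.

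## 8 Discussion

Random utilities do not in general produce outcomes that resist all coalitions. Consider a strategic game with $n$ players, $m\ge2$ actions each, and independent uniform payoffs. The argument of Lemma 3.1 shows that a profile with payoffs $1-x_i$ is a pure strong Nash equilibrium with conditional probability at most $\exp(1-\prod_i(1+(m-1)x_i))$. After the substitution $v_i=\ln(1+(m-1)x_i)$, the expected number of such equilibria is at most
$$
2^n\int_0^\infty e^{1+s-e^s}\frac{s^{n-1}}{(n-1)!}\,ds=O\big((2/3)^n\big),
$$
where we use $s^{n-1}/(n-1)!\le3^{1-n}e^{3s}$. Networks behave differently because the power of coalitions depends on the status quo. At some networks, all proper coalitions control unusually few links.

Our results are asymptotic, and we have not optimized the constants. In particular, the two bounds on $\mathbb E(t_n)$ differ by an exponential factor. We leave open whether $(\mathbb E(t_n))^{1/n}/\sqrt n$ converges and, if so, to which value. The following identity suggests that the answer involves spin glasses. Put $K_{ij}=-1$ if $ij\in g$ and $K_{ij}=1$ otherwise, and for $\omega\in\{-1,1\}^n$ let
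$$
H(\omega)=\tfrac14\sum_{i<j}K_{ij}\omega_i\omega_j+\tfrac12\sum_iz_i\omega_i.
$$
Starting from $(1,\dots,1)$ and reversing the signs in $S$ lowers $H$ by $b_g(S)+z_S$. The core inequalities thus say that $(1,\dots,1)$ is a ground state of the model of Sherrington and Kirkpatrick (1975) with couplings $K$ and external field $z$.

Our proofs also rely on the independence of utilities across networks. It would be interesting to know whether strongly stable networks still typically exist when an individual's utility depends only on her own links or her own component.

## References

Amiet, B., A. Collevecchio, M. Scarsini, and Z. Zhong (2021), "Pure Nash Equilibria and Best-Response Dynamics in Random Games," *Mathematics of Operations Research*, 46, 1552–1572.

Avrachenkov, K., and V.V. Singh (2015), "Stochastic Coalitional Better-Response Dynamics and Strong Nash Equilibrium," arXiv:1506.03311.

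Bai, Z.-D., C.-C. Chao, H.-K. Hwang, and W.-Q. Liang (1998), "On the Variance of the Number of Maxima in Random Vectors and Its Applications," *Annals of Applied Probability*, 8, 886–895.

Barndorff-Nielsen, O., and M. Sobel (1966), "On the Distribution of the Number of Admissible Points in a Vector Random Sample," *Theory of Probability and Its Applications*, 11, 249–269.

Boucheron, S., G. Lugosi, and P. Massart (2013), *Concentration Inequalities*, Oxford University Press, Oxford.

Bullinger, M., and S. Kraiczy (2024), "Stability in Random Hedonic Games," arXiv:2406.01373.

Cohen, J.E. (1998), "Cooperation and Self-Interest: Pareto-Inefficiency of Nash Equilibria in Finite Random Games," *Proceedings of the National Academy of Sciences*, 95, 9724–9731.

Demuynck, T., P.J.J. Herings, R. Saulle, and C. Seel (2019), "The Myopic Stable Set for Social Environments," *Econometrica*, 87, 111–138.

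Dresher, M. (1970), "Probability of a Pure Equilibrium Point in $n$-Person Games," *Journal of Combinatorial Theory*, 8, 134–145.

Dutta, B., and S. Mutuswami (1997), "Stable Networks," *Journal of Economic Theory*, 76, 322–344.

Herings, P.J.J., A. Predtetchinski, and C. Seel (2026), "The Expected Number of Pairwise Stable Networks," arXiv:2606.23440.

Jackson, M.O., and A. van den Nouweland (2005), "Strongly Stable Networks," *Games and Economic Behavior*, 51, 420–444.

Jackson, M.O., and A. Watts (2002), "The Evolution of Social and Economic Networks," *Journal of Economic Theory*, 106, 265–295.

Jackson, M.O., and A. Wolinsky (1996), "A Strategic Model of Social and Economic Networks," *Journal of Economic Theory*, 71, 44–74.

Johnston, T., M. Savery, A. Scott, and B. Tarbush (2023), "Game Connectivity and Adaptive Dynamics," arXiv:2309.10609.

Knuth, D.E. (1976), *Mariages Stables*, Les Presses de l'Université de Montréal, Montréal.

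Pittel, B. (1989), "The Average Number of Stable Matchings," *SIAM Journal on Discrete Mathematics*, 2, 530–549.

Rinott, Y., and M. Scarsini (2000), "On the Number of Pure Strategy Nash Equilibria in Random Games," *Games and Economic Behavior*, 33, 274–293.

Sherrington, D., and S. Kirkpatrick (1975), "Solvable Model of a Spin-Glass," *Physical Review Letters*, 35, 1792–1796.
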